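\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\demph}[1]{\textbf{#1}}

\title{Is the opposite of a sofic monoid sofic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
There is a finitely presented sofic monoid whose opposite is not sofic.
Its group of units is free, and the proof is elementary. Thus, for
monoids, approximation by left actions on finite sets and approximation by
right actions are different notions.
\end{abstract}

\section*{Introduction}

A group is sofic if it can be made to act, approximately and almost freely,
on finite sets. It makes no difference whether the actions are on the left
or on the right, since inversion turns one kind into the other.
Ceccherini-Silberstein and Coornaert~\cite{CC} extended the notion to
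monoids, where no such device is available, and left open whether the side
matters. This note shows that it does.

Here is the definition. A monoid $M$ is \demph{left sofic} if for every
finite $K\subseteq M$ and every $\varepsilon>0$ there are a nonempty finite
set $D$ and a function $M\times D\to D$, written $(m,d)\mapsto md$, such
that $1d=d$ for all $d$ and each of the conditions
\[
m(m'd)=(mm')d \quad (m,m'\in K),
\qquad
md\neq m'd \quad (m,m'\in K,\ m\neq m')
\]
fails for at most $\varepsilon|D|$ points $d$. Call this a
\demph{$(K,\varepsilon)$-approximation}. The left sofic monoids are the
ones called sofic in~\cite{CC}. Using functions $D\times M\to D$ instead
gives the \demph{right sofic} monoids, so that $M$ is right sofic just when
its opposite $M^\op$ is left sofic.

Finite, commutative and free monoids are sofic on both sides, and the
bicyclic monoid $\langle p,q\mid pq=1\rangle$ on neither~\cite{CC}. The
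closest earlier work is that of Kambites~\cite{Kam}, on monoids in which
every one-sided unit is a unit. He proved that such a monoid is sofic if
its group of units is sofic and acts on the rest of the monoid subject to
an amenability condition. In particular, it is sofic on both sides if the
group of units is amenable. Non-sofic groups are now known to exist (see
for instance~\cite{OAI}), but a non-sofic group of units obstructs both
sides at once. The asymmetry lies between these two situations.

\begin{theorem}\
\begin{enumerate}
\item A left cancellative monoid is left sofic if and only if its group of
units is sofic.
\item Every countable group with a non-abelian free subgroup is the group
of units of a left cancellative monoid that is not right sofic.
\item There is a finitely presented monoid, with free group of units, that
is left sofic and not right sofic.
\end{enumerate}
\end{theorem}

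Left approximations are built by sending many copies of an approximation of
the units into a negligible part of a finite set (Section~\ref{sec:left}).
Right approximations are ruled out by comparing the sizes of the fibres of
certain maps: they would let us orient a finite $4$-regular graph so that
almost every vertex had at most one outgoing edge
(Section~\ref{sec:counter}). Section~\ref{sec:further} discusses how far
the result is sharp.

\section{Approximation on the left}
\label{sec:left}

The first part of the theorem holds under a slightly weaker hypothesis,
which will be needed for the third.

Let $M$ be a monoid with group of units $G$. Say that $M$ is \demph{free
over its units} if, for $m,m'\in M$ and $g\in G$,
\[
mm'\in G \ \Longrightarrow\ m,m'\in G,
\qquad\qquad
mg=m \ \Longrightarrow\ g=1.
\]
Every left cancellative monoid has this property. The second implication is
immediate. For the first, suppose that $mm'$ has an inverse $u$. Then
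$m(m'um)=m$, so $m'um=1$. Hence $m'u$ is a two-sided inverse of $m$, and it
follows that $m'$ is a unit too.

\begin{lemma}\label{lem:left}
A monoid that is free over its units is left sofic if and only if its group
of units is sofic.
\end{lemma}

\begin{proof}
An approximation of $M$ restricts to one of $G$, and a group is left sofic
as a monoid exactly when it is sofic as a group~\cite{CC}. This gives `only
if'.

Conversely, suppose that $G$ is sofic. Choose a representative of each
orbit $mG$, taking $1$ for the orbit $G$. Every $m\in M$ can then be
written uniquely as
\[
m=r(m)\gamma(m)
\]
with $r(m)$ a representative and $\gamma(m)\in G$. By uniqueness,
\begin{equation}\label{eq:cocycle}
r(mm')=r(m\,r(m')),
\qquad
\gamma(mm')=\gamma(m\,r(m'))\,\gamma(m').
\end{equation}

Let $K\subseteq M$ be finite, with $1\in K$, and let $\varepsilon>0$. Put
\begin{align*}
B&=\{r(mm') : m,m'\in K\}\setminus\{1\},\\
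L&=\{\gamma(m\,r(m')) : m,m'\in K\}.
\end{align*}
Note that $L$ contains $\gamma(m)$ for each $m\in K$. Take an
$(L,\varepsilon/2)$-approximation $E$ of $G$, and a nonempty finite set
$A$, disjoint from $M$, with $|B|\leq\varepsilon|A|/2$. Let
$D=(A\sqcup B)\times E$. For $i\in A$, $b\in B$ and $e\in E$, define
\[
\begin{array}{ll}
m(i,e)=(i,\,me) & \text{if } m\in G,\\
m(i,e)=(r(m),\,\gamma(m)e) & \text{if } r(m)\in B,\\
m(b,e)=(r(mb),\,\gamma(mb)e) & \text{if } r(mb)\in B.
\end{array}
\]
In all other cases let $m$ fix the point. Then $1$ acts as the identity.

Let $m,m'\in K$. If both are units, the equation
\begin{equation}\label{eq:mult}
m(m'(i,e))=(mm')(i,e)
\end{equation}
amounts to $m(m'e)=(mm')e$. Otherwise $mm'$ is not a unit, so
$r(mm')\in B$. Whether or not $m'$ is a unit, the left-hand side
of~\eqref{eq:mult} is then
\[
(r(mm'),\,g(g'e)),
\qquad\text{where } g=\gamma(m\,r(m')),\ g'=\gamma(m'),
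\]
and by~\eqref{eq:cocycle} the right-hand side is $(r(mm'),(gg')e)$. In
every case, then, \eqref{eq:mult} fails for at most a proportion
$\varepsilon/2$ of $A\times E$.

Now suppose that $m\neq m'$. If $r(m)\neq r(m')$ then $m(i,e)$ and
$m'(i,e)$ have different first coordinates. If $r(m)=r(m')$ then
$\gamma(m)\neq\gamma(m')$, so the second coordinates agree for at most a
proportion $\varepsilon/2$ of $A\times E$.

Finally, $B\times E$ makes up at most a proportion $\varepsilon/2$ of $D$.
So $D$ is a $(K,\varepsilon)$-approximation of $M$.
\end{proof}

The device of confining the images of the non-units to a negligible set is
taken from~\cite{CC} and~\cite{Kam}. Here freeness of the action does the
work that amenability does in~\cite{Kam}.

\section{The counterexample}
\label{sec:counter}

A monoid of injective self-maps of a set is left cancellative. By
Lemma~\ref{lem:left}, it is therefore enough to look among monoids of
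injections for one that has a sofic group of units and is not right sofic.

Let $G$ be a countable group with a non-abelian free subgroup. Then $G$ has
a subgroup $H$ that is free on three generators $a,b,c$. Write
\[
F=\langle a,b\rangle,
\qquad
S=\{a,a^{-1},b,b^{-1}\}.
\]
Let $H$ act on $W_0=F\times\Z$ by
\[
a(w,k)=(aw,k),\quad
b(w,k)=(bw,k),\quad
c(w,k)=
\begin{cases}
(w,k+1)&\text{if } w=1,\\
(w,k)&\text{otherwise.}
\end{cases}
\]
Choose a countable set $W$ on which $G$ acts faithfully and which contains
$W_0$ as a sub-$H$-set. The disjoint union of $G$ and the induced $G$-set
$G\times_H W_0$ will do.

For $s\in S$, let $W_s\subseteq W_0$ consist of the pairs $(w,k)$ such that
the reduced word $w$ begins with $s$. Both $W$ and $W_s$ are countably
infinite, so we can choose an injection $x_s\colon W\to W$ with image
$W_s$. If $t\in S$ and $t\neq s^{-1}$ then $sW_t$ is a proper subset of
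$W_s$. Hence $sx_t=x_sp_{s,t}$ for a unique injection
$p_{s,t}\colon W\to W$, and $p_{s,t}$ is not surjective.

Let $M$ be the monoid of injections of $W$ generated by $G$, the four maps
$x_s$ and the twelve maps $p_{s,t}$. A composite of injections is
surjective only if each factor is, so the group of units of $M$ is exactly
$G$. For $s,t\in S$ we have
\begin{align}
sx_t&=x_sp_{s,t} && (t\neq s^{-1}), \label{eq:nest}\\
cx_s&=x_s, \label{eq:fix}\\
sc^js^{-1}x_s&\neq x_s && (j\in\Z,\ j\neq0). \label{eq:move}
\end{align}
Indeed, $c$ fixes $W_s$ pointwise, whereas $sc^js^{-1}$ moves the point
$(s,0)\in W_s$ to $(s,j)$. These are the only facts about $M$ that will be
used to show that it is not right sofic.

The argument concerns a sequence of nonempty finite sets $D_1,D_2,\ldots$
with various functions on them, and the index will be suppressed. A
statement holds for \demph{almost all} $d\in D$ if the proportion of points
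at which it fails tends to $0$ along the sequence. This is preserved by
finite conjunctions, and by substituting for $d$ its image under a
permutation of $D$. For a function $f$ on $D$, write
\[
n_f(d)=|\{e\in D: f(e)=f(d)\}|
\]
for the size of the fibre through $d$. The next lemma gives conditions
under which one function has strictly larger fibres than another.
Permutations are written on the right.

\begin{lemma}\label{lem:fibres}
Let $f,h,p\colon D\to D$ be functions and $v$ a permutation of $D$. Suppose
that
\begin{enumerate}
\item $h(d)=p(f(d))$ for almost all $d$;
\item $h(dv)=h(d)$ for almost all $d$;
\item for each integer $j\neq0$, we have $f(dv^j)\neq f(d)$ for almost all
$d$.
\end{enumerate}
Then $n_h(d)>n_f(d)$ for almost all $d$.
\end{lemma}

\begin{proof}
Let $Z$ be the set on which $h$ and $p\circ f$ differ. Call $d$
\emph{good} if $d\notin Z$ and less than half of the $f$-fibre through $d$
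lies in $Z$. The fibres that lie at least half in $Z$ have total size at
most $2|Z|$, so almost all points are good. If $d$ is good then $h$ takes
the value $h(d)$ on more than half of the $f$-fibre through $d$.

Fix $k\geq1$. Let $P$ be the set of points $d$ such that
$n_f(d)>n_f(dv^j)$ whenever $0<|j|\leq k$. For $1\leq j\leq k$, the points
$d$ and $dv^j$ cannot both belong to $P$. So the sets $P,Pv,\ldots,Pv^k$
are pairwise disjoint, giving $|P|\leq|D|/(k+1)$.

For almost all $d$, the points $dv^j$ with $|j|\leq k$ are all good, and
those with $j\neq0$ satisfy $h(dv^j)=h(d)$ and $f(dv^j)\neq f(d)$. Take
such a $d$ outside $P$. Then there is some $d'=dv^j$, with $0<|j|\leq k$,
such that $n_f(d')\geq n_f(d)$. The $f$-fibres through $d$ and $d'$ are
disjoint, and $h$ takes the value $h(d)$ on more than half of each. Hence
\[
n_h(d)>\tfrac12 n_f(d)+\tfrac12 n_f(d')\geq n_f(d).
\]
The proportion of points at which the conclusion fails therefore has upper
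limit at most $1/(k+1)$, and $k$ was arbitrary.
\end{proof}

Suppose, for a contradiction, that $M$ is right sofic. Since $M$ is
countable, there is a sequence of nonempty finite sets $D$, with functions
$(d,m)\mapsto d\cdot m$, such that $d\cdot1=d$ and, for each pair
$m,m'\in M$, almost all $d$ satisfy
\[
(d\cdot m)\cdot m'=d\cdot(mm')
\qquad\text{and, if } m\neq m',\qquad
d\cdot m\neq d\cdot m'.
\]

First we replace the approximate action of $H$ by a true one. Let
$g\in\{a,b,c\}$. Since $(d\cdot g)\cdot g^{-1}=d$ for almost all $d$, the
map $d\mapsto d\cdot g$ is injective on almost all of $D$, and so agrees
there with a permutation. As $H$ is free, these three permutations define a
right action of $H$ on $D$, written $(d,g)\mapsto dg$. For each $g\in H$
and $m\in M$,
\begin{equation}\label{eq:true}
(dg)\cdot m=d\cdot(gm)\qquad\text{for almost all } d.
\end{equation}
This is clear for $g\in\{a,b,c\}$. It passes from $g$ to $g^{-1}$ on
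substituting $dg^{-1}$ for $d$ and $g^{-1}m$ for $m$. It passes to products
because $H$ acts by permutations.

For $s\in S$, define $f_s\colon D\to D$ by $f_s(d)=d\cdot x_s$, and
abbreviate $n_{f_s}$ to $n_s$. Given $s,t\in S$ with $t\neq s^{-1}$, apply
Lemma~\ref{lem:fibres} with
\[
f=f_s,\qquad h(d)=f_t(ds),\qquad p(d)=d\cdot p_{s,t},\qquad v=scs^{-1}.
\]
Its three hypotheses come from \eqref{eq:nest}, \eqref{eq:fix} and
\eqref{eq:move} respectively. Indeed, by~\eqref{eq:true}, for each
$j\neq0$ and almost all $d$,
\begin{gather*}
h(d)=d\cdot(sx_t)=d\cdot(x_sp_{s,t})=p(f(d)),\\
h(dv)=(dsc)\cdot x_t=d\cdot(scx_t)=d\cdot(sx_t)=h(d),\\
f(dv^j)=d\cdot(sc^js^{-1}x_s)\neq d\cdot x_s=f(d).
\end{gather*}
Also $n_h(d)=n_t(ds)$, since $s$ acts as a permutation. So
$n_t(ds)>n_s(d)$ for almost all $d$. Replacing $s$ by $s^{-1}$ and then $d$
by $ds$, we find that almost all $d$ satisfy
\begin{equation}\label{eq:strict}
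n_t(d)>n_{s^{-1}}(ds)\qquad\text{for all distinct } s,t\in S.
\end{equation}

Call a pair $(d,s)\in D\times S$ \demph{outgoing} if
\[
n_s(d)\leq n_{s^{-1}}(ds).
\]
The involution $(d,s)\mapsto(ds,s^{-1})$ of $D\times S$ has no fixed
points, and each of its orbits contains an outgoing pair. So there are at
least $2|D|$ outgoing pairs.

On the other hand, suppose that $d$ satisfies~\eqref{eq:strict} and that
$(d,s)$ is outgoing. Then $n_s(d)<n_t(d)$ for every $t\neq s$, and for a
given $d$ this can hold for at most one $s$. Each of the remaining points
belongs to at most four outgoing pairs. So there are at most $(1+o(1))|D|$
outgoing pairs, a contradiction. This proves the second part of the
theorem.

For the third, take $G=H$. Let $\widetilde M$ be the monoid with generators
\[
a^{\pm1},\ b^{\pm1},\ c^{\pm1},\qquad
x_s\ \ (s\in S),\qquad
p_{s,t}\ \ (s,t\in S,\ t\neq s^{-1}),
\]
subject to the six relations expressing invertibility of $a$, $b$ and $c$
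and the sixteen relations~\eqref{eq:nest} and~\eqref{eq:fix}. There is an
evident surjection $\widetilde M\to M$. It maps the subgroup generated by
$a,b,c$ isomorphically onto $H$, and it sends any word involving one of the
other generators to a non-surjective map.

It follows that the group of units of $\widetilde M$ is $H$, and that a
product is a unit only if both factors are. If $mg=m$ in $\widetilde M$
with $g\in H$, then the same holds in $M$, so $g=1$. Hence $\widetilde M$
is free over its units. Free groups are residually finite and therefore
sofic, so $\widetilde M$ is left sofic by Lemma~\ref{lem:left}.

The inequalities~\eqref{eq:move} hold in $\widetilde M$ because they hold
in its quotient $M$. So the argument above applies unchanged, and
$\widetilde M$ is not right sofic.

\section{Further comments}
\label{sec:further}

The monoid $M$ cannot be improved to a cancellative one. If a monoid is
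cancellative on both sides then Lemma~\ref{lem:left} applies both to it and
to its opposite. For such a monoid, left soficity, right soficity and
soficity of the group of units are all equivalent.

Nor can the group of units be made amenable. In fact, for a finitely
generated linear group $G$, the following are equivalent:
\begin{itemize}
\item $G$ is amenable;
\item every left cancellative monoid with group of units $G$ is right
sofic;
\item every monoid with group of units $G$ in which all one-sided units are
units is sofic on both sides.
\end{itemize}
The first implies the third by Kambites's theorem~\cite{Kam}, and the third
plainly implies the second. The second implies the first by
Section~\ref{sec:counter}, since a non-amenable finitely generated linear
group has a non-abelian free subgroup~\cite{Tits}. In particular, the
amenability condition in~\cite{Kam} cannot be dropped, even when the group
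of units is free.

The obstruction is also independent of the two mentioned in the
Introduction. A left cancellative monoid has no idempotent other than $1$.
So when $G$ is free, the non-sofic monoid $M^\op$ has no subsemigroup
isomorphic to the bicyclic monoid, and all of its subgroups are free.

Two ideas in Section~\ref{sec:counter} have relatives elsewhere. Comparing
the sizes of the blocks of nested partitions is a step in OpenAI's
construction of a non-sofic group and in its analysis by Kun and
Thom~\cite{KT}. There, property~(T) supplies the partitions and controls
the sizes. In a monoid the partitions are simply the fibres of the
non-units, and the control comes from the classical count of edges in an
oriented tree. That count says, in effect, that the branches of a regular
tree, ordered by inclusion, have no invariant random extension to a total
order. The first invariant partial order with no such extension was found
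by Glasner, Lin and Meyerovitch~\cite{GLM}, on $\mathrm{SL}_3(\Z)$.

Two questions are not settled here. One is what happens when the group of
units is non-amenable but has no non-abelian free subgroup. The other is
whether surjunctivity of monoids, in the sense of~\cite{CCsurj}, also
depends on the side.

\end{document}
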